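\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Qq}{\mathsf Q}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\Normal}{\mathcal N}
\newcommand{\rt}{r_{\mathrm{tens}}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{A Short Entropy Proof of the Tensor Threshold\\
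for Cubic Spherical Kernel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin and Lu on testing a cubic
spherical kernel graph against $G(n,1/2)$. The graph joins independent uniform
points of $\Sph^{d-1}$ with probability
$\{1+\beta Z_{3,d}(\langle X_i,X_j\rangle)\}/2$, where $Z_{3,d}$ is the cubic
zonal harmonic, of multiplicity $N$. Let $n\beta^2/(Nd)\to r$. Below an
explicit constant $\rt$, the signed triangle determines the likelihood ratio and
total variation tends to $2\Phi(r^{3/2}/2)-1$. Above it, total variation tends
to one. The original proof evaluates a truncated second moment to within a
factor $1+o(1)$. We bound the relative entropy instead, and a crude estimate on
the posterior overlap then suffices. The threshold comes from Kahane's
inequality and the submodularity of mutual information. The argument also
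relaxes the growth condition $n\le d^A$ to $\log n=d^{o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Why relative entropy suits the critical problem}

Draw $X_1,\ldots,X_n$ independently and uniformly from $\Sph^{d-1}$, and join
$i$ to $j$ with probability $\{1+\beta Z_{3,d}(\langle X_i,X_j\rangle)\}/2$,
where
\[
 Z_{3,d}(t)=\frac{(d+2)t^3-3t}{d-1}.
\]
Each edge is present with probability $1/2$, and the problem is to tell this
graph from $G(n,1/2)$. The relevant parameter is
\[
 r_n=\frac{n\beta^2}{Nd},\qquad N=\frac{d(d-1)(d+4)}6 .
\]
When $r_n\to r\in(0,\infty)$, the geometry shifts the signed triangle count by
$r^{3/2}$ standard deviations. Lin and Lu \cite{LL} proved that this shift is
the only asymptotic difference between the two graphs if $r$ is less than
\[
 \rt=\min_{0<q<1}\frac{-2\{\log(1-q)+q\}}{q^6}\approx5.274,
\]
and that strong detection is possible if $r>\rt$.

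Most of their proof serves to bound the second moment of a truncated likelihood
by $e^{r^3}+o(1)$. That moment is an integral over two latent samples. Terms of
order $d^2$ cancel in its exponent, and many overlap regions have to be removed
separately before the constant appears. In our bound on the relative entropy, a
similar integral enters only through an estimate of size $\exp(d^{3+o(1)})$.
The exact constant comes from Bayes' formula for one edge.

\subsection{Main results}

We prove the critical testing theorem \cite[Theorem~3.1]{LL} in full: the
likelihood expansion and total-variation limit below $\rt$, strong detection
above it, and the two different limits at $\rt$. The amplitude $\beta$ may tend
to zero, change sign, or equal $\pm1$. The two companion theorems of \cite{LL}
follow with little further work. No result of \cite{LL} is used. Apart from
textbook facts, the inputs are the five published results stated in
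Section~\ref{sec:tools}.

\subsection{Proof strategy}

The expansion below the threshold follows from Pinsker's inequality once the
relative entropy of the graph is known to be at most $r^3/2+o(1)$. There are
three stages.

First, we compute the log-likelihood at order $nd$ in a Gaussian model. Three
applications of Kahane's inequality reduce it to a maximization over matrices
and to the known free energy of a spiked tensor. An exchange argument based on
submodularity shows that a scalar matrix attains the maximum. This stage proves
strong detection above $\rt$.

Second, we bound the overlap of two posterior samples. Tilting the posterior by
the overlap is the same as strengthening the planted signal. Below $\rt$ the
free energy still vanishes at the stronger signal, so a macroscopic overlap is
exponentially unlikely. One decoupling inequality then excludes all the
intermediate scales that matter.

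Third, we add the vertices one at a time. The entropy contributed by a new
vertex is governed by the posterior mean of the kernel on one edge. Our crude
bound, applied to a slightly larger graph, shows that only the edge itself
contributes to this mean. This gives the constant $r^3/2$.

\subsection{Relation to previous work}

The theorems are due to Lin and Lu \cite{LL}, and several devices are taken
from their proof. These are the matrix potential and its trace perturbation,
the cover and polar decomposition in Proposition~\ref{prop:gauss}, the
Bernoulli--Gaussian comparison, the combination of sample splitting with
empirical fourth moments, the separate treatment of the fourth-order term, and
the conditional centering of the triangle. We prove the versions we need. The
interpolation goes back to Guerra \cite{Gu}, and its use at fixed overlap to
El Alaoui and Krzakala \cite{EK}.

Our Lemma~\ref{lem:scalar} replaces the Hessian, curvature and
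Perron--Frobenius arguments of \cite[Appendix~C.4]{LL}. Our
Appendices~\ref{app:overlap} and~\ref{app:entropy} replace their likelihood
truncation and their Appendix~D, together with the estimates it draws from
their Appendix~A.

The testing problem and the signed triangle come from Bubeck, Ding, Eldan, and
R\'acz \cite{BDER}. The entropy chain rule was brought to this problem in
\cite{BBN,LMSY}. Mao, Wu, and Xu \cite{MWX} expanded its increments in posterior
moments, and put forward the principle that the rest of the graph adds little
to what an edge reveals about its own inner product. Du, Mao, Sun, Wu, and Xu
\cite{DMSWX} bound such moments by the increment itself. Our third stage
follows this framework and keeps the leading constant.

Luo \cite{Luo} determined the order of the detection boundary for polynomial
kernels. His theorem gives the total-variation limits of
Theorem~\ref{thm:strict} with no growth condition, but does not locate the
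transition inside the critical scale. Critical likelihood limits are also known
for hard geometric graphs \cite{MW} and spiked Wigner matrices \cite{EKJ}.
Barbier, Ko, and Rahman \cite{BKR} reduce a matrix potential to a scalar one in
a spiked model of slowly growing rank.

\subsection{Organization}

Section~\ref{sec:model} fixes notation and lists the quoted results.
Section~\ref{sec:results} states the theorems. Sections~\ref{sec:critical}
and~\ref{sec:strict} derive them from two propositions.
Appendices~\ref{app:free}--\ref{app:entropy} carry out the three stages above
and prove those propositions.

\section{The cubic model and notation}\label{sec:model}

\subsection{The kernel and its features}

We write $\|\cdot\|$ for the Euclidean or Hilbert--Schmidt norm,
$\|\cdot\|_\op$ for the operator norm, and $\|\cdot\|_s$ for the $L^s$ norm of a
random variable. Let $\sigma_d$ be the uniform law on $\Sph^{d-1}$, $d\ge3$,
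and put $Z(x,y)=Z_{3,d}(\langle x,y\rangle)$. An orthonormal basis of the cubic
spherical harmonics, divided by $\sqrt N$, defines an odd map
$u:\Sph^{d-1}\to\mathbb R^N$ with
\[
 Z(x,y)=\langle u(x),u(y)\rangle,\qquad \|u(x)\|=1,\qquad
 \int uu^\T\,d\sigma_d=I_N/N .
\]
Each $R\in SO(d)$ acts by an orthogonal matrix, $u(Rx)=O_Ru(x)$, and this
representation is irreducible \cite[Chapter~1]{DX}. Since $|Z_{3,d}'|\le9$, the
map $u$ is $3$-Lipschitz.

\subsection{Graph model and overlaps}

Put $\lambda=\beta^2$ and $\rho=\sigma_d^{\otimes n}$. For
$x\in(\Sph^{d-1})^n$, let $Z_{ij}(x)=Z(x_i,x_j)$, and let $U_x$ be the matrix
with rows $u(x_i)^\T$. We identify a graph with its edge signs
$Y=(Y_{ij})_{i<j}$. Under $\Qq_n=G(n,1/2)$ they are independent and uniform.
Under $\Pp_n$ they are independent given $X\sim\rho$, with means
$\beta Z_{ij}(X)$. The likelihood ratio is
\[
 L=\int L_x\,d\rho(x),\qquad L_x=\prod_{i<j}\{1+\beta Y_{ij}Z_{ij}(x)\}.
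\]
Unless stated otherwise, $\Prb$ and $\E$ refer to the geometric model. We write
$D$ for relative entropy, $I(\cdot\,;\cdot)$ for mutual information, and
$D_n=D(\Pp_n\Vert\Qq_n)$. The matrix and scalar overlaps of two samples are
\[
 S(x,x')=U_x^\T U_{x'},\qquad
 k(x,x')=\lambda\sum_{i<j}Z_{ij}(x)Z_{ij}(x')
        =\frac\lambda2\big(\|S(x,x')\|^2-n\big).
\]

Limits are taken along any sequence of triples $(n,d,\beta)$ with
\begin{equation}\label{eq:standing}
 n,d\to\infty,\qquad |\beta|\le1,\qquad \log n=d^{o(1)} .
\end{equation}
The last condition holds if $n\le d^A$ for a fixed $A$. Except in
Theorem~\ref{thm:strict} and its proof, we assume $r_n\to r\in(0,\infty)$.
Thus
\[
 N\asymp d^3,\qquad \lambda n\asymp Nd,\qquad n\ge cNd .
\]
Positive constants $c,C$ may depend on $r$ and other fixed parameters, and
inequalities are asserted for large $d$. A quantity is \emph{negligible} if it
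is $O(n^{-M})$ for every $M$. We set
\[
 \omega=\log^2n=d^{o(1)},\qquad \tau=\omega^{3/2}/\sqrt N .
\]
Both $e^{-c\omega}$ and $e^{-d^2}$ are negligible.

\subsection{Quoted results and regular samples}\label{sec:tools}

\begin{itemize}
\item[(F1)] \emph{Hypercontractivity.} For $s\ge2$ and $v\in\mathbb R^N$,
$\|\langle v,u(X_1)\rangle\|_s\le s^{3/2}\|v\|/\sqrt N$ \cite{Be}. A quadratic
polynomial $a$ in independent uniform signs satisfies $\|a\|_3\le2\|a\|_2$
\cite[Theorem~9.21]{OD}.

\item[(F2)] \emph{Concentration} \cite{Le}. If $h$ is $1$-Lipschitz, then
$\log\E e^{t(h-\E h)}$ is at most $t^2/2$ under a standard Gaussian law, and at
most $t^2/\{2(d-2)\}$ under $\rho$. If $h$ is a function of independent
variables, and the $i$th can change it by at most $c_i$, then
$\Prb(|h-\E h|>t)\le2\exp(-2t^2/\sum c_i^2)$.

\item[(F3)] \emph{Transport} \cite{OV}. Any law $\mu$ on $(\Sph^{d-1})^n$ has a
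coupling with $\rho$ whose mean squared distance is at most
$2D(\mu\Vert\rho)/(d-2)$. This is Talagrand's inequality for a manifold of Ricci
curvature $d-2$.

\item[(F4)] \emph{Matrix Chernoff bound} \cite[Theorem~1.1]{Tr}. If
$\zeta_i\in\mathbb R^m$ are independent, $\|\zeta_i\|\le1$, and
$t\ge6\|\sum\E\zeta_i\zeta_i^\T\|_\op$, then
$\Prb(\|\sum\zeta_i\zeta_i^\T\|_\op\ge t)\le m2^{-t}$.

\item[(F5)] \emph{The rank-one spiked tensor} \cite[Appendix~A.3]{JLM}. Let $g$
be a standard Gaussian tensor in $(\mathbb R^d)^{\otimes3}$, independent of
$X_1$. For fixed $s\ge0$,
\[
 \frac1d D\big(\operatorname{Law}(\sqrt{sd}\,X_1^{\otimes3}+g)\,\big\Vert
 \operatorname{Law}(g)\big)\longrightarrow
 \frac12\max_{0\le q<1}\{sq^3+\log(1-q)+q\}.
\]
This formula is also the starting point in \cite{LL}.
\end{itemize}

Let $\cG$ be the set of samples $x$ such that, for all $N\times N$ matrices $B$,
\begin{equation}\label{eq:regular}
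 \max_{i<j}|Z_{ij}(x)|\le\tau,\qquad \|U_x\|_\op^2\le\frac{6n}N,\qquad
 \sum_i\Big(u(x_i)^\T Bu(x_i)-\frac{\tr B}N\Big)^2\le\frac{\omega n}{Nd}\|B\|^2 .
\end{equation}
Write $\pi=\rho(\,\cdot\mid\cG)$. For $x,x'\in\cG$, the second condition gives
\begin{equation}\label{eq:Sbounds}
 \|S(x,x')\|_\op\le 6n/N,\qquad \|S(x,x')\|^2\le6n^2/N .
\end{equation}

\begin{lemma}[Regular samples]
The probability $\rho(\cG^c)$ is negligible.
\end{lemma}

\begin{proof}
Markov's inequality and (F1), with $s=\omega/e$, give
\begin{equation}\label{eq:tail}
 \Prb\{|Z(x,X_1)|>\tau\}\le e^{-\omega/2}\qquad(x\in\Sph^{d-1}).
\end{equation}
A union bound handles the first condition, and (F4) handles the second. For the
third, apply (F4) to $\zeta_i=u(X_i)u(X_i)^\T-I_N/N\in\mathbb R^{N^2}$ with
$t=\omega n/(Nd)\ge c\omega$. It suffices to show that the covariance of
$\zeta_i$ has norm at most $C/(Nd)$. Its nonzero eigenvalues are those of the
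integral operator with kernel $Z^2-1/N$. This operator is a scalar on the
harmonics of each degree, and it vanishes in degrees zero and one. Every nonzero
eigenvalue therefore has multiplicity at least $d^2/2$. By (F1), the
Hilbert--Schmidt norm of the operator is at most $C/N$, and the bound follows.
\end{proof}

\section{Main results}\label{sec:results}

Define
\[
 \widehat T_n=\binom n3^{-1/2}\sum_{i<j<l}Y_{ij}Y_{jl}Y_{il},\qquad
 \gamma_n=\binom n3^{1/2}\frac{\beta^3}{N^2},\qquad
 \Gamma_{3,n}=\frac{n^3\beta^6}{N^4}=\frac{d^3}Nr_n^3,
\]
and let $\Phi$ be the standard normal distribution function. The following are
Theorems~3.1--3.3 of \cite{LL}, with \eqref{eq:standing} in place of
$n\le d^A$.

\begin{theorem}[The critical scale]\label{thm:main}
Assume \eqref{eq:standing} and $r_n\to r\in(0,\infty)$. Then $\gamma_n^2\to r^3$
and $\Gamma_{3,n}\to6r^3$.
\begin{itemize}
\item[(i)] If $r<\rt$, then
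\[
 \log L=\gamma_n\widehat T_n-\tfrac12r^3+o_{\Qq_n}(1),\qquad
 \TV(\Pp_n,\Qq_n)\to2\Phi(r^{3/2}/2)-1 .
\]
\item[(ii)] If $r>\rt$, then both errors of the likelihood-ratio test tend to
zero, and $\TV(\Pp_n,\Qq_n)\to1$.
\item[(iii)] For every $A>4$, each of the numbers $1$ and
$2\Phi(\rt^{3/2}/2)-1$ is the limit of $\TV(\Pp_n,\Qq_n)$ along some sequence
with $d_n\to\infty$, $n\le d_n^A$, $|\beta|\le1$ and $r_n\to\rt$.
\end{itemize}
\end{theorem}

\begin{theorem}[The signed triangle]\label{thm:clt}
Assume \eqref{eq:standing} and $r_n\to r\in(0,\infty)$. Then $\widehat T_n$
under $\Qq_n$, and $\widehat T_n-\gamma_n$ under $\Pp_n$, converge in law to
$\Normal(0,1)$.
\end{theorem}

\begin{theorem}[Outside the critical scale]\label{thm:strict}
Assume \eqref{eq:standing}. Then $\TV(\Pp_n,\Qq_n)$ tends to zero if $r_n\to0$,
and to one if $r_n\to\infty$.
\end{theorem}

\section{Testing at the critical scale}\label{sec:critical}

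\subsection{Gaussian limits for the signed triangle}

The product of the signs around a cycle of length $l$ has mean
$\beta^l\tr(I_N/N)^l=\beta^lN^{1-l}$. Two triangles with no common edge are
uncorrelated, by rotation invariance. The product of two triangles with one
common edge is a four-cycle. Hence
\begin{equation}\label{eq:moments}
 \E\widehat T_n=\gamma_n,\qquad
 \Var\widehat T_n\le1+3n\beta^4/N^3\le1+3r_nd/N^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Define $T^\circ$ as $\widehat T_n$, but with the centered signs
$Y_{ij}-\beta Z_{ij}(X)$. Given $X\in\cG$, these are independent and bounded,
with variance $1-O(\tau^2)$. An $m$-tuple of triangles contributes to the $m$th
conditional moment only if each of its edges occurs at least twice. Each of its
vertices then lies in at least two triangles, and if it lies in exactly two,
they coincide. So the tuple has at most $3m/2$ vertices, with equality only for
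$m/2$ vertex-disjoint pairs of equal triangles. The moments thus converge to
those of $\Normal(0,1)$, uniformly on $\cG$. The same count with $\beta=0$ gives
the classical null limit.

Given $X$, the difference $\widehat T_n-\gamma_n-T^\circ$ has degree at most two
in the centered signs, so it is orthogonal to $T^\circ$. Its second moment is
$\Var\widehat T_n-\E(T^\circ)^2$, which tends to zero by \eqref{eq:moments}.
\end{proof}

\subsection{The tensor threshold and the entropy bound}

Put
\[
 \psi(r)=\max_{0\le q<1}\Big[\frac r4q^6+\frac12\{\log(1-q)+q\}\Big],\qquad
 F_t=\log\int L_x\,e^{tk(X,x)}\,d\pi(x).
\]
By the definition of $\rt$, we have $\psi(r)=0$ for $r\le\rt$ and $\psi(r)>0$
for $r>\rt$. Theorem~\ref{thm:main} rests on the next two propositions. The
first is proved in Appendix~\ref{app:free}, and the second in
Appendices~\ref{app:overlap} and~\ref{app:entropy}.

\begin{proposition}[Tilted log-likelihood]\label{prop:tilt}
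Fix $t\ge0$ and $\eta>0$. Outside an event of probability at most $e^{-d^2}$,
the condition $X\in\cG$ implies
\[
 F_0\ge\{\psi(r)-\eta\}nd,\qquad F_t\le\{\psi((1+t)^2r)+\eta\}nd .
\]
\end{proposition}

\begin{proposition}[Sharp entropy bound]\label{prop:entropy}
If $r<\rt$, then $\limsup D_n\le r^3/2$.
\end{proposition}

\subsection{The likelihood below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The limits of $\gamma_n^2$ and $\Gamma_{3,n}$ hold for every $r$, since
$N\sim d^3/6$. Let $V=\gamma_n\widehat T_n$. Under $\Qq_n$ it converges in law
to $\Normal(0,r^3)$, whatever the signs of $\beta$. Under $\Pp_n$ it has mean
$r^3+o(1)$ and bounded second moment. Let $V_M$ be $V$ clipped to $[-M,M]$, and
put $L^{(M)}=e^{V_M}/\E_{\Qq_n}e^{V_M}$. Pinsker's inequality gives
\[
 \tfrac12\big(\E_{\Qq_n}|L-L^{(M)}|\big)^2
 \le D(\Pp_n\Vert L^{(M)}\Qq_n)
 =D_n-\E_{\Pp_n}V_M+\log\E_{\Qq_n}e^{V_M}.
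\]
Let $n\to\infty$ and then $M\to\infty$. By Proposition~\ref{prop:entropy}, the
upper limit of the right side is at most $r^3/2-r^3+r^3/2=0$. Since $V$ is
tight, $L-e^{V-r^3/2}\to0$ in $\Qq_n$-probability, and we may take logarithms.
Bounded convergence now gives, for a standard Gaussian $g$,
\[
 \TV(\Pp_n,\Qq_n)=\E_{\Qq_n}(1-L)_+\longrightarrow
 \E\big(1-e^{r^{3/2}g-r^3/2}\big)_+=2\Phi(r^{3/2}/2)-1. \qedhere
\]
\end{proof}

\subsection{Strong detection and the endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $r>\rt$. Since $L\ge\rho(\cG)e^{F_0}$, Proposition~\ref{prop:tilt} shows
that $\{\log L\ge\psi(r)nd/2\}$ has $\Pp_n$-probability tending to one. Its
$\Qq_n$-probability is at most $e^{-\psi(r)nd/2}$. Thus $\TV\to1$, and the test
$\{L>1\}$, whose errors sum to $1-\TV$, is also strongly consistent.

For (iii), take $\beta=1$ and $d(n,r)=\lfloor(6n/r)^{1/4}\rfloor$. Fix a sign,
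and put $r^{(j)}=\rt\pm1/j$. By (i) or (ii), there is an increasing sequence
$n_j$ such that, for $n\ge n_j$ and $d=d(n,r^{(j)})$, we have $n\le d^A$ and
$|r_n-r^{(j)}|\le1/j$, and total variation is within $1/j$ of its limit at
$r^{(j)}$. Set $d_n=d(n,r^{(j)})$ for $n_j\le n<n_{j+1}$. The two signs give the
two limits.
\end{proof}

\section{Strict testing regimes}\label{sec:strict}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
If $r_n\to\infty$, then $\gamma_n^2\sim r_n^3$ dominates the variance of
$\widehat T_n$ under both laws, by \eqref{eq:moments}. Chebyshev's inequality
shows that the triangle test is strongly consistent.

Let $r_n\to0$. Total variation is nondecreasing in $n$, because one may delete
vertices. It is nondecreasing in $|\beta|$, because one may replace edges at
random by fair coins. For $0<\varepsilon<\rt$, put
$n_0=\lceil\varepsilon Nd\rceil$, $n'=\max(n,n_0)$ and $\beta'^2=n_0/n'$.
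Eventually $\beta^2\le\beta'^2\le1$. Theorem~\ref{thm:main}(i) for
$(n',d,\beta')$ gives $\limsup\TV\le2\Phi(\varepsilon^{3/2}/2)-1$, and
$\varepsilon$ is arbitrary.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:main}(i) also shows that $D_n\to r^3/2$ below the
threshold. The strict inequality $r<\rt$ is used twice, to strengthen the signal
in Appendix~\ref{app:overlap} and to enlarge the graph in
Appendix~\ref{app:entropy}. As written, the argument therefore says nothing
about the width of the transition window. It also leaves open whether strong
detection above $\rt$ is possible in polynomial time.

\appendix

\section{The free energy}\label{app:free}

\subsection{Gaussian comparison}

Let $K(x,x')=\langle\varphi(x),\varphi(x')\rangle$, where $\varphi$ is a bounded
map into a Euclidean space. For a finite measure $\mu$ and a standard Gaussian
vector $g$, put
\[
 M_K=\int e^{\langle g,\varphi(x)\rangle-K(x,x)/2}\,d\mu(x).
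\]
Its law depends only on $K$ and $\mu$. If $\mu$ is a probability measure, then
$M_K$, as a function of $g$, is the density of the observation $\varphi(X)+g$,
$X\sim\mu$, relative to pure noise. The relative entropy of that observation is
$\cD_\mu(K)=\E M_K\log M_K$.

\begin{lemma}[Kahane \cite{Ka}]\label{lem:kahane}
If $K_0\le K_1+c$ pointwise, then $\E\log M_{K_1}\le\E\log M_{K_0}+c/2$. If
$\mu$ is a probability measure, then also
$\cD_\mu(K_0)\le\cD_\mu(K_1)+c/2$.
\end{lemma}

\begin{proof}
Let $M=M_{(1-t)K_0+tK_1}$. Gaussian integration by parts gives
\[
 \frac d{dt}\E h(M)=\frac12\E\big[h''(M)M^2\langle K_1-K_0\rangle\big],
\]
where the bracket averages over two independent points drawn from the
normalized integrand. Take $h(z)=-\log z$ and $h(z)=z\log z$. In the second case
use $\E M=1$.
\end{proof}

We shall also use Gibbs' inequality in the form
\begin{equation}\label{eq:gibbs}
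 \E_{\mu_1}\log\frac{d\mu_2}{d\mu_0}\le D(\mu_1\Vert\mu_0).
\end{equation}

\subsection{Scalar maximizers}

For $B\succeq0$, let $f(B)$ be the relative entropy of $B^{1/2}u(X_1)+g$ with
respect to $g$. Its kernel is $u(x)^\T Bu(x')$. By Lemma~\ref{lem:kahane},
$|f(B)-f(B')|\le\|B-B'\|_\op/2$, and in particular $0\le f(B)\le\|B\|_\op/2$.

\begin{lemma}[Reduction to scalar matrices]\label{lem:scalar}
For every $c>0$, the maximum of $f(B)-c\|B\|^2$ over $B\succeq0$ is attained at
a multiple of $I_N$.
\end{lemma}

\begin{proof}
We have $f(B)=\tr B/(2N)-I(X_1;B^{1/2}u(X_1)+g)$. Combining observations with
independent noises adds their matrices $B$. Such observations are independent
given $X_1$, so the information supplied by one of them can only decrease when
another is already known. Hence, for $B_0,H_+,H_-\succeq0$,
\begin{equation}\label{eq:supermod}
 f(B_0)+f(B_0+H_++H_-)\ge f(B_0+H_+)+f(B_0+H_-).
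\end{equation}
The case $B_0=0$ shows that $f$ is nondecreasing.

For $0<\varepsilon\le c/(4N)$, put
$\Theta(B)=f(B)-c\|B\|^2+\varepsilon(1+\tr B)^2$. Its maximizers exist and lie
in a bounded set independent of $\varepsilon$. It suffices to show that they are
scalar and let $\varepsilon\to0$. A maximizer $B$ is positive definite, because
a unit vector $v$ with $Bv=0$ would give
$\Theta(B+tvv^\T)-\Theta(B)\ge2\varepsilon t-ct^2$.

Suppose that $B$ is not scalar. Every neighborhood of the identity generates
$SO(d)$. By irreducibility, there are rotations $R$ arbitrarily close to the
identity with $B'=O_RBO_R^\T\ne B$. Each such $B'$ is another maximizer. Write
$B'-B=H_+-H_-$ for the decomposition into positive and negative parts. Then
$\langle H_+,H_-\rangle=0$ and $\tr H_+=\tr H_->0$. For $R$ close to the
identity, $B_0=B-H_-\succeq0$. Since $B=B_0+H_-$ and $B'=B_0+H_+$,
\eqref{eq:supermod} yields
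\[
 \Theta(B_0)+\Theta(B_0+H_++H_-)\ge\Theta(B)+\Theta(B')
 +2\varepsilon\tr H_+\tr H_- .
\]
This contradicts maximality.
\end{proof}

Since $|Z_{3,d}(t)-t^3|\le6/d$, Lemma~\ref{lem:kahane} shows that $f(sdI_N)$
differs from the relative entropy in (F5) by at most $3s$. The functions
$s\mapsto f(sdI_N)/d$ are $\frac12$-Lipschitz, so they converge locally
uniformly to the limit in (F5). Lemma~\ref{lem:scalar} now gives
\begin{equation}\label{eq:potential}
 \mathcal V:=\max_{B\succeq0}\Big\{nf(B)-\frac{\|B\|^2}{4\lambda}\Big\}
 =nd\max_{0\le s\le2r_n}\Big\{\frac{f(sdI_N)}d-\frac{s^2}{4r_n}\Big\}
 =\{\psi(r)+o(1)\}nd .
\end{equation}
Here $s>2r_n$ gives a negative value, and in the limit the optimal $s$ for a
given $q$ is $rq^3$.

\subsection{The Gaussian model}

The overlap $k$ is the kernel of $\varphi(x)=(\beta Z_{ij}(x))_{i<j}$.

\begin{proposition}[Gaussian free energy]\label{prop:gauss}
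For fixed $\alpha>0$, $\cD_\pi(\alpha k)=\{\psi(\alpha r)+o(1)\}nd$.
\end{proposition}

\begin{proof}
The proof needs only $\lambda=O(1)$, so we absorb $\alpha$ into $\lambda$ and
show that $\cD_\pi(k)=\mathcal V+o(nd)$. For every matrix $\sA$,
\begin{equation}\label{eq:square}
 k=\langle\sA,S\rangle-\frac{\|\sA\|^2}{2\lambda}-\frac{\lambda n}2
   +\frac{\|\lambda S-\sA\|^2}{2\lambda}.
\end{equation}
For $B\succeq0$, the function $k_B=\langle B,S\rangle$ is the kernel of
$(B^{1/2}u(x_i))_{i\le n}$, and
\begin{equation}\label{eq:kB}
 k_B\le k+\frac{\|B\|^2}{2\lambda}+\frac{\lambda n}2 .
\end{equation}

\step{Step 1. The lower bound.}
Let $B=sdI_N$ attain \eqref{eq:potential}. Convexity of relative entropy gives
$nf(B)=\cD_\rho(k_B)\le\cD_\pi(k_B)+\rho(\cG^c)nsd/2$. By \eqref{eq:kB} and
Lemma~\ref{lem:kahane}, $\cD_\pi(k)\ge\mathcal V-O(n)$.

\step{Step 2. Cover the overlaps.}
Let $m=\lceil N\sqrt d\rceil$. The matrix $S(x,x')/n$ is an average of the unit
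matrices $u(x_i)u(x_i')^\T$. Sampling $m$ indices at random shows that some
average of $m$ of them is within $m^{-1/2}$ of it (Maurey's argument). Moving
the $2m$ points involved to an $m^{-1/2}$-net of the sphere adds an error of at
most $6m^{-1/2}$. This produces a set $\mathcal C$ of matrices with
\[
 \log|\mathcal C|\le2md\log(3\sqrt m)=o(nd)
\]
such that each $\lambda S(x,x')$ with $x,x'\in\cG$ is within
$7\lambda n/\sqrt m$ of some $\sA\in\mathcal C$. For that $\sA$, the last term
in \eqref{eq:square} is $O(n\sqrt d)$. After discarding unused matrices,
\eqref{eq:Sbounds} gives $\|\sA\|\le C\lambda n/\sqrt N$ on $\mathcal C$. Put
\[
 \Psi_\sA=\log\int e^{\langle g,\varphi(x)\rangle-k(x,x)/2
   +\langle\sA,S(X,x)\rangle}\,d\pi(x)-\frac{\|\sA\|^2}{2\lambda}.
\]
With subscripts indicating the law of $X$, we obtain
\[
 \cD_\pi(k)=\E_\pi\log\int e^{\langle g,\varphi(x)\rangle-k(x,x)/2+k(X,x)}d\pi(x)
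 \le\E_\pi\max_{\sA\in\mathcal C}\Psi_\sA+o(nd).
\]
By \eqref{eq:Sbounds}, $k(x,x)\le Cnd$ on $\cG$, so $\Psi_\sA$ is
$C\sqrt{nd}$-Lipschitz in $g$. Its Lipschitz constant in $X$ is at most
$3\|\sA\|\sqrt{6n/N}\le Cd\sqrt n$. By (F2), it is sub-Gaussian with variance
proxy $Cnd$ when $X\sim\rho$. Since $\pi\le2\rho$,
\[
 \E_\pi\max_\sA\Psi_\sA\le\max_\sA\E_\rho\Psi_\sA+C\sqrt{nd\log(2|\mathcal C|)}
 =\max_\sA\E_\rho\Psi_\sA+o(nd).
\]

\step{Step 3. Bound each term.}
Write $\sA=OB$ with $O$ orthogonal and $B\succeq0$. Given $X$, apply
Lemma~\ref{lem:kahane} and \eqref{eq:kB} to the measure
$e^{\langle\sA,S(X,x)\rangle}d\pi(x)$, and then use $\pi\le2\rho$. The integral
factorizes over the vertices, and
\[
 \E_\rho\Psi_\sA\le n\,\E\log\int
 e^{\langle y,B^{1/2}u(z)\rangle-u(z)^\T Bu(z)/2}\,d\sigma_d(z)
 -\frac{\|B\|^2}{4\lambda}+O(n),
\]
where $y=B^{1/2}O^\T u(X_1)+g$. By \eqref{eq:gibbs}, the expectation is at most
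the relative entropy of $y$ with respect to $g$. Rotating by $O$ shows that this
entropy is $f(OBO^\T)$. Thus $\E_\rho\Psi_\sA\le\mathcal V+O(n)$.
\end{proof}

\subsection{Return to the graph}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
Let $\varepsilon=|\beta|\tau$, so that $n\varepsilon^2=r_nd\omega^3$. Index the
edges by $e$, and let $b_e$ be $\varphi_e(X)$ clipped to
$[-\varepsilon,\varepsilon]$. Give the signs $Y_e$ the means $b_e$, and replace
$k(X,x)$ by $\langle b,\varphi(x)\rangle$ in $F_t$. Nothing changes on
$\{X\in\cG\}$, so we may work with this model.

\step{Step 1. The mean.}
Fix $X$ and put
\[
 h(z)=\log\int e^{\langle z+(1+t)b,\varphi(x)\rangle-k(x,x)/2}\,d\pi(x).
\]
Since $Y_e^2=1$ and $|\varphi_e|\le\varepsilon$ on $\cG$, Taylor's formula gives
$F_t=h(Y-b)+O(n^2\varepsilon^3)$. The derivatives of $h$ in one coordinate are
cumulants of $\varphi_e$, so $|\partial_e^2h|\le\varepsilon^2$ and
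$|\partial_e^3h|\le8\varepsilon^3$. The variables $Y_e-b_e$ are independent,
bounded and centered, with variance $1-O(\varepsilon^2)$. Replace them one at a
time by standard Gaussians, as in Lindeberg's method. This gives
\[
 \E(F_t\mid X)=\E_gh(g)+O(n^2\varepsilon^3)=\E_gh(g)+o(nd).
\]
For $X\in\cG$, $h(g)$ is the log-density of the Gaussian model with kernel $k$,
evaluated at the observation $(1+t)\varphi(X)+g$. By \eqref{eq:gibbs}, its mean
for $X\sim\pi$ is at most $\cD_\pi((1+t)^2k)$, with equality at $t=0$. The event
$X\notin\cG$ contributes negligibly, because $|F_t|\le Cn^2$.
Proposition~\ref{prop:gauss} yields
\[
 \E F_0=\{\psi(r)+o(1)\}nd,\qquad \E F_t\le\{\psi((1+t)^2r)+o(1)\}nd .
\]

\step{Step 2. Concentration.}
Flipping one sign changes $F_t$ by at most $3\varepsilon$. Moving one point
$X_i$ changes the tilt by at most $2tn\varepsilon^2$. Under the natural coupling
it also flips each of $n-1$ signs with probability at most $\varepsilon$. It
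therefore changes $\E(F_t\mid X)$ by at most $Cn\varepsilon^2\le Cd\omega^3$.
Bounded differences, first in $Y$ given $X$ and then in $X$, give
\[
 \Prb\{|F_t-\E F_t|>\eta nd/2\}\le2e^{-cnd/\omega^3}+2e^{-cn/\omega^6}
 =o(e^{-d^2}). \qedhere
\]
\end{proof}

\section{The posterior overlap}\label{app:overlap}

We begin with the only estimate needed for two independent samples.

\begin{lemma}[Crude partition-function bound]\label{lem:crude}
There is $\delta>0$ such that
\[
 \iint_{\cG^2\cap\{k\le\delta nd\}}e^{2k}\,d\rho\,d\rho\le e^{C\omega N}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. One vertex.}
For every $v\in\mathbb R^N$,
\begin{equation}\label{eq:mgf}
 \Lambda(v):=\log\E e^{\langle v,u(X_1)\rangle}\le\frac CN(\|v\|^2+\|v\|^4).
\end{equation}
Indeed, $\langle v,u(X_1)\rangle$ is symmetric, and by (F1) its $L^s$ norm is at
most $\|v\|\min(1,s^{3/2}N^{-1/2})\le s\|v\|N^{-1/3}$. If
$a=e\|v\|N^{-1/3}\le1/2$, the exponential series gives
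$\Lambda(v)\le\|v\|^2/(2N)+\sum_{j\ge4}a^j$. Otherwise
$\Lambda(v)\le\|v\|\le(2e)^3\|v\|^4/N$.

\step{Step 2. Decoupling.}
Fix $x'\in\cG$ and let $X\sim\rho$. Write $k=k(X,x')$, $u_i'=u(x_i')$ and
$S_J=\sum_{i\in J}u(X_i)u_i'^\T$. Since
$\langle S_J,S_{J^c}\rangle=\sum_{j\notin J}\langle u(X_j),S_Ju_j'\rangle$,
conditioning on $(X_i)_{i\in J}$ gives
\[
 \E e^{6\lambda\langle S_J,S_{J^c}\rangle-\Lambda_J}=1,\qquad
 \Lambda_J:=\sum_{j\notin J}\Lambda(6\lambda S_Ju_j').
\]
Let $\E_J$ average over all subsets $J\subseteq[n]$. Then
$\lambda\E_J\langle S_J,S_{J^c}\rangle=k/2$, so Jensen's inequality gives
\begin{equation}\label{eq:decouple}
 \E e^{3k-\E_J\Lambda_J}\le1 .
\end{equation}

\step{Step 3. Bound $\Lambda_J$.}
Let $X\in\cG$, $m_J=\lambda\|S_J\|^2$ and $B=\lambda^2S_J^\T S_J$. Then
$\tr B=\lambda m_J$. Also $\|S_J\|_\op\le6n/N$, so $\|B\|^2\le Cd^2\tr B$. By
\eqref{eq:mgf} and \eqref{eq:regular} for $x'$,
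\[
 \Lambda_J\le\frac CN\Big\{\frac nN\tr B+\frac n{N^2}(\tr B)^2
   +\frac{\omega n}{Nd}\|B\|^2\Big\}
 \le C\Big(\frac{m_J^2}{nd}+\frac{\omega m_J}d\Big).
\]
The matrix $2S_J-S(X,x')$ is a sum of $n$ unit vectors with independent uniform
signs, so the fourth moment of its norm is at most $3n^2$. As
$\lambda\|S(X,x')\|^2=\lambda n+2k$, we get $\E_Jm_J^2\le C(k+\lambda n)^2$ when
$k\ge0$. For $0\le k\le\delta nd$ and small fixed $\delta$, it follows that
\[
 \E_J\Lambda_J\le C(\delta+\omega/d)k+C\omega N\le k+C\omega N .
\]
Insert this in \eqref{eq:decouple} and integrate over $x'$. The region $k<0$
contributes at most one.
\end{proof}

From now on $r<\rt$. Given $Y$, draw $X'$ from the posterior law of $X$,
independently of $X$. The triple $(X,X',Y)$ has density $L_xL_{x'}/L$ with
respect to $\rho\otimes\rho\otimes\Qq_n$. Both samples have law $\rho$, and the
pairs $(X_i,X_i')$ are exchangeable. Write
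\[
 k=k(X,X'),\qquad S=S(X,X'),\qquad \cR=\{X,X'\in\cG\},\qquad p=N\sqrt d .
\]

\begin{proposition}[Posterior samples are nearly independent]\label{prop:overlap}
The following bounds hold.
\begin{itemize}
\item[(i)] If $\mathcal A\subseteq\cG^2$ and
$\rho^{\otimes2}(\mathcal A)\le e^{-p}$, then
$\Prb\{(X,X')\in\mathcal A\}\le Ce^{-d^2}$.
\item[(ii)] $\Prb(\cR,\ k>p)\le Ce^{-d^2}$.
\item[(iii)] $I(X;X')\le\E k\le2p$.
\end{itemize}
\end{proposition}

\begin{proof}
We use twice that $\Prb(L\le a)=\E_{\Qq_n}L\1_{\{L\le a\}}\le a$. Take $\delta$
from Lemma~\ref{lem:crude}, and fix $t>0$ with $(1+t)^2r<\rt$. By Markov's
inequality,
\[
 \Prb(X'\in\cG,\ k>\delta nd\mid X,Y)\le L^{-1}e^{F_t-t\delta nd}.
\]
We may discard $\{L\le e^{-d^2}\}$ and, by Proposition~\ref{prop:tilt}, the event
$\{X\in\cG,\ F_t>t\delta nd/2\}$. Thus
\begin{equation}\label{eq:macro}
 \Prb(\cR,\ k>\delta nd)\le3e^{-d^2}.
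\end{equation}

Put $W(x,x')=\E_{\Qq_n}L_xL_{x'}=\prod_{i<j}\{1+\lambda Z_{ij}(x)Z_{ij}(x')\}
\le e^{k(x,x')}$. Discarding $\{L\le e^{-d^2}\}$ again, and then using
Cauchy--Schwarz and Lemma~\ref{lem:crude}, we find
\[
 \Prb\{(X,X')\in\mathcal A\}
 \le4e^{-d^2}+e^{d^2}\iint_{\mathcal A\cap\{k\le\delta nd\}}W\,d\rho\,d\rho
 \le4e^{-d^2}+e^{d^2+C\omega N-p/2}.
\]
This proves (i). By Lemma~\ref{lem:crude}, the set
$\cG^2\cap\{p<k\le\delta nd\}$ has $\rho^{\otimes2}$-measure at most
$e^{C\omega N-2p}\le e^{-p}$. So (i) and \eqref{eq:macro} give (ii).

Since $k\le n^2$, (ii) implies $\E k\le2p$. Let $\nu$ be the density of $(X,X')$
with respect to $\rho^{\otimes2}$. The joint density above gives
$\E(L\nu/W)=1$. By Jensen's inequality,
\[
 D_n+I(X;X')=\E\log(L\nu)\le\E\log W\le\E k. \qedhere
\]
\end{proof}

\section{The entropy of one vertex}\label{app:entropy}

Keep $d$ and $\beta$ fixed, and put $\kappa_n=D_{n+1}-D_n$. Let $y\in\{\pm1\}^n$
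be the signs joining a new vertex, at position $X_0$, to the graph $Y$. By the
chain rule, $\kappa_n$ is the mean relative entropy of the law of $y$ given $Y$,
with respect to uniform signs. Forgetting an old vertex can only decrease this
quantity, so $\kappa_n$ is nondecreasing in $n$. We will expand the conditional
density of $y$ in the Fourier basis. The first lemma controls the terms of
degree at least four.

\subsection{Terms of higher degree}

Let $X_0,X_0'\sim\sigma_d$ be independent of each other and of everything else,
and put
\[
 \xi_i=\lambda Z(X_0,X_i)Z(X_0',X_i'),\qquad
 \Sigma=\sum_{i=1}^n\xi_i=\lambda\,u(X_0)^\T S\,u(X_0').
\]
Let $e_j$ denote the $j$th elementary symmetric polynomial.

\begin{lemma}[Higher-degree terms]\label{lem:higher}
We have $\E\big[\1_\cR\sum_{j\ge4}e_j(\xi)\big]\le o(1/n)$.
\end{lemma}

\begin{proof}
Use the norm $|\xi|_*=|\sum_i\xi_i|+\|\xi\|$ on $\mathbb R^n$, and put
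$\theta=\lambda\sqrt n/N=r_nd/\sqrt n$. Then $1/n\le\theta\to0$ and
$\theta^4=O(1/n)$. Step~1 bounds the moments of $|\xi|_*$, and Step~2 bounds an
exponential moment of $\Sigma$. Steps~3 and~4 show that the degrees $j\ge5$ and
$j=4$ each contribute $o(\theta^4)$.

\step{Step 1. Moments.}
Condition on $X,X'$, and let $v=\lambda Su(X_0')$. Apply (F1) in $X_0$, and then
in $X_0'$ together with Minkowski's inequality. For $s\ge2$,
\begin{equation}\label{eq:hyper2}
 \|\Sigma\|_s\le\frac{s^{3/2}}{\sqrt N}\big\|\,\|v\|\,\big\|_s
 \le\frac{s^3\lambda\|S\|}N,\qquad
 \big\|\,\|\xi\|\,\big\|_s\le s^3\theta .
\end{equation}
On $\{k\le p\}$ we have $\|S\|^2=n+2k/\lambda\le2n$. The complement has
negligible probability, and $|\xi|_*\le2n$ always. So, without conditioning,
\begin{equation}\label{eq:ximom}
 \E|\xi|_*^s\le C_s\theta^s\qquad\text{for every fixed }s\ge2 .
\end{equation}

\step{Step 2. We show that $\E[\1_\cR e^{2\Sigma}]\le C$.}
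Condition on a pair in $\cR\cap\{k\le p\}$. Then
$\E\|v\|^2=\lambda^2\|S\|^2/N\le Cd$, and $\|v\|$ is a $Cd$-Lipschitz function
of $X_0'$ by \eqref{eq:Sbounds}. By (F2), its $L^s$ norm is at most
$C\sqrt{sd}$. Now \eqref{eq:hyper2} gives $\|\Sigma\|_s\le Cs^2/d$ for all
$s\ge2$, and hence $\E\exp(c\sqrt{d|\Sigma|})\le2$. With $\varepsilon=c^2/4$, it
follows that
\[
 \E\big[e^{2\Sigma};\ \cR,\ k\le p,\ |\Sigma|\le\varepsilon d\big]\le2 .
\]
On $\cR$ we always have $|\Sigma|\le\lambda\|S\|_\op\le Cd$. By
Proposition~\ref{prop:overlap}(ii), it remains to prove
$\Prb(\cR,\ |\Sigma|>\varepsilon d)\le e^{-cd\omega}$.

If $|\xi_i|>\lambda\tau^2$, then $|Z(X_0,X_i)|$ or $|Z(X_0',X_i')|$ exceeds
$\tau$. Apply \eqref{eq:tail} to each sample separately. The probability that
there are more than $\varepsilon d/2$ such indices is at most
$2(ne^{-\omega/2})^{\varepsilon d/4}\le e^{-cd\omega}$. Otherwise they contribute
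at most $\varepsilon d/2$ to $|\Sigma|$. Now fix $X_0,X_0'$. Under
$\rho^{\otimes2}$, the variables $\xi_i\1_{\{|\xi_i|\le\lambda\tau^2\}}$ are
independent and symmetric. Their sum exceeds $\varepsilon d/2$ in absolute value
with probability at most
\[
 2\exp\{-cd^2/(n\lambda^2\tau^4)\}\le2e^{-c'n/\omega^6}\le e^{-p}.
\]
Proposition~\ref{prop:overlap}(i) bounds the probability of the same event on
$\cR$ by $Ce^{-d^2}$, as required.

\step{Step 3. Degrees five and higher.}
For complex $z$ with $|z|=1/|\xi|_*$,
\[
 \Big|\prod_i(1+z\xi_i)\Big|
 \le\exp\big(\Sigma\operatorname{Re}z+|z|^2\|\xi\|^2/2\big)\le e .
\]
Cauchy's estimate therefore gives, for every real vector $\xi$,
\begin{equation}\label{eq:cauchy}
 |e_j(\xi)|\le e\,|\xi|_*^j .
\end{equation}
Hence $\sum_{j\ge5}e_j(\xi)\le C|\xi|_*^5(1+e^\Sigma)$. For $|\xi|_*\le1/2$ this
is a geometric series. Otherwise, subtract the terms $j\le4$ from
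$\prod_i(1+\xi_i)\le e^\Sigma$. Cauchy--Schwarz, \eqref{eq:ximom} and Step~2 give
$\E[\1_\cR\sum_{j\ge5}e_j(\xi)]\le C\theta^5$.

\step{Step 4. Degree four.}
Apply (F3) to the law of $X$ given $X'$. We obtain $\widetilde X\sim\rho$,
independent of $X'$, such that $\Delta=U_X-U_{\widetilde X}$ satisfies
\[
 \E\|\Delta\|^2\le CI(X;X')/d=o(N),
\]
by Proposition~\ref{prop:overlap}(iii). Define $\widetilde\xi$ using
$\widetilde X$ in place of $X$. Given $X',X_0,X_0'$, its entries are independent
and symmetric. Thus $\E[\1_\cG(X')e_4(\widetilde\xi)]=0$. Khintchine's
inequality and the last bound in \eqref{eq:hyper2} show that $\widetilde\xi$
also satisfies \eqref{eq:ximom}. Averaging over $X_0,X_0'$ and using
\eqref{eq:regular},
\[
 \E\big[\1_\cG(X')|\xi-\widetilde\xi|_*^2\big]
 \le\frac{2\lambda^2}{N^2}\E\big[\1_\cG(X')(\|\Delta^\T U_{X'}\|^2+\|\Delta\|^2)\big]
 \le\frac{C\theta^2}N\E\|\Delta\|^2=o(\theta^2).
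\]
By \eqref{eq:cauchy} and polarization, the symmetric four-linear form associated
with $e_4$ is bounded by an absolute constant in the norm $|\cdot|_*$. So
\[
 |e_4(\xi)-e_4(\widetilde\xi)|
 \le C|\xi-\widetilde\xi|_*\big(|\xi|_*+|\widetilde\xi|_*\big)^3 .
\]
Cauchy--Schwarz gives $\E[\1_\cG(X')e_4(\xi)]=o(\theta^4)$. Inserting
$\1_\cG(X)$ changes this by a negligible amount, since $|e_4(\xi)|\le n^4$.
\end{proof}

\subsection{The quadratic term}

\begin{lemma}[Entropy of a new vertex]\label{lem:row}
We have $\kappa_n\le\{\tfrac12+o(1)\}\lambda N^{-2}\,\E k+o(1/n)$.
\end{lemma}

\begin{proof}
When $X\notin\cG$, replace $y$ by independent uniform signs. Since $\kappa_n$ is
$n\log2$ minus the conditional entropy of $y$ given $Y$, Fano's inequality shows
that it changes by a negligible amount. The new density of $y$ given $Y$ is
\[
 1+\sum_{\varnothing\ne J\subseteq[n]}\E[\1_\cG(X)c_J(X)\mid Y]\prod_{i\in J}y_i,
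 \qquad c_J(x)=\int\prod_{i\in J}\beta Z(z,x_i)\,d\sigma_d(z).
\]
Here $c_J=0$ for odd $|J|$, and $c_{\{i,j\}}=\lambda Z_{ij}/N$. Write the density
as $1+a+b$, where $a$ collects degree two and $b$ the higher degrees. Let $\E_y$
average over uniform signs. As $X$ and $X'$ are iid given $Y$, Parseval's
identity gives
\[
 \E\,\E_ya^2=\frac\lambda{N^2}\E[\1_\cR k],\qquad
 \E\,\E_yb^2=\E\Big[\1_\cR\sum_{j\ge4}e_j(\xi)\Big]=o(1/n).
\]
Dropping $\1_\cR$ in the first formula costs a negligible amount.

The relative entropy of the density is $\E_y\phi(a+b)$, where
\[
 \phi(z)=(1+z)\log(1+z)-z\le z^2/2+\min(z^2,|z|^3)\qquad(z\ge-1).
\]
At $z=a+b$ the minimum is at most $8|a|^3+4b^2$. Since $a$ and $b$ are
orthogonal,
\[
 \E_y\phi(a+b)\le\tfrac12\E_ya^2+8\E_y|a|^3+5\E_yb^2 .
\]
For every $Y$, \eqref{eq:regular} gives
$\E_ya^2\le(\lambda n\tau/N)^2=o(1)$. By (F1),
$\E_y|a|^3\le8(\E_ya^2)^{3/2}=o(1)\E_ya^2$. Taking expectations proves the lemma.
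\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Write $z=Z_{12}(X)$ and $z'=Z_{12}(X')$, and let $Y^-$ be the graph without the
sign $Y_{12}$. Put
\[
 \widehat z=\E(z\mid Y),\qquad \mu_1=\E(z\mid Y^-),\qquad \mu_2=\E(z^2\mid Y^-).
\]
Then $\E k=\lambda\binom n2\E\widehat z^2$. Bayes' formula reads
$\widehat z\,(1+\beta Y_{12}\mu_1)=\mu_1+\beta Y_{12}\mu_2$, so
\begin{equation}\label{eq:bayes}
 |\widehat z|\le2|\mu_1|+|\beta|\mu_2 .
\end{equation}

\step{Step 1. The other edges do not contribute.}
Fix $\varepsilon>0$ with $(1+\varepsilon)r<\rt$, and let
$m=\lceil(1+\varepsilon)n\rceil$. Lemma~\ref{lem:row} and
Proposition~\ref{prop:overlap}(iii), applied to $(m,d,\beta)$, give
$\kappa_m\le C\lambda\sqrt d/N$. Reveal the signs $Y_{j,m+1}$ in the order
$j=1,\ldots,m$. The chain rule writes $\kappa_m$ as a sum of $m$ nonnegative
terms. For $j\ge n$, all other signs among the $n$ vertices
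$\{1,\ldots,n-2,j,m+1\}$ have already been revealed. By convexity and symmetry,
the $j$th term is at least the mean relative entropy of $Y_{12}$ given $Y^-$
with respect to a uniform sign. Since $\E(Y_{12}\mid Y^-)=\beta\mu_1$, Pinsker's
inequality bounds this below by $\lambda\E\mu_1^2/2$. Therefore
\[
 \E\mu_1^2\le\frac{2\kappa_m}{\varepsilon\lambda n}
 \le\frac{C\lambda}{N^2\sqrt d}=o(\lambda/N^2).
\]

\step{Step 2. The edge itself.}
Conditional Jensen's inequality gives $\E\mu_2^2\le\E(z^2z'^2)$. Relative entropy
with respect to a product measure is superadditive. By exchangeability, the law
of $(X_1,X_2,X_1',X_2')$ thus has relative entropy at most
$I(X;X')/\lfloor n/2\rfloor=o(1)$ with respect to $\sigma_d^{\otimes4}$. The two
laws are therefore $o(1)$ apart in total variation. By (F1), $N^2z^2z'^2$ is
bounded in $L^2$ under both, and it has mean one under $\sigma_d^{\otimes4}$.
Hence $\E\mu_2^2\le\{1+o(1)\}/N^2$.

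\step{Step 3. Sum over the vertices.}
By \eqref{eq:bayes}, $\E\widehat z^2\le\{1+o(1)\}\lambda/N^2$.
Lemma~\ref{lem:row} now gives
\[
 \limsup n\kappa_n\le\lim\frac{n^3\lambda^3}{4N^4}=\frac32r^3 .
\]
For fixed $0<t\le1$, the same bound for $(\lceil tn\rceil,d,\beta)$ reads
$\limsup n\kappa_{\lceil tn\rceil}\le\frac32t^2r^3$. Also
$n\kappa_{\lceil tn\rceil}\le n\kappa_n=O(1)$. By the reverse Fatou lemma,
\[
 \limsup D_n\le\limsup\int_0^1n\kappa_{\lceil tn\rceil}\,dt
 \le\int_0^1\frac32t^2r^3\,dt=\frac{r^3}2. \qedhere
\]
\end{proof}

\end{document}
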